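\documentclass[11pt,reqno]{article}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\cut}{cut}
\setlist[enumerate]{label=(\roman*)}

\title{Asymptotically Optimal Cycle Decompositions\\ of Nearly Regular Digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Knierim, Larcher, Martinsson and Noever proved that an Eulerian digraph with $n$ vertices and maximum degree $\Delta$ has a decomposition into $O(n\log\Delta)$ cycles. Chains of complete digraphs need about $n$ cycles, and chains of regular tournaments need about $n/2$.

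We show that these examples are asymptotically extremal among nearly regular digraphs of at least polylogarithmic degree. More precisely, an Eulerian digraph with minimum degree $\delta\ge(\log n)^C$ has a decomposition into at most $(1+o(1))n\Delta/\delta$ cycles, and half as many suffice if it is oriented. The main tool turns a random weighting that is balanced in expectation into an exact circulation, without any connectivity assumption.
\end{abstract}

\section{Introduction}

\paragraph{Cycle decompositions}
For an Eulerian graph or digraph $G$, let $\tau(G)$ be the least number of cycles that partition its edges. Haj\'os conjectured that $\tau(G)\le (n-1)/2$ for undirected graphs on $n$ vertices. Buci\'c and Montgomery~\cite{BM24} proved the bound $O(n\log^*n)$, and a recent preprint~\cite{OAI} gives $O(n)$. Gir\~ao, Granet, K\"uhn and Osthus~\cite{GGKO} obtained the correct leading term $n/2+o(n)$ when the minimum degree is linear.

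The directed problem goes back to Bienia and Meyniel~\cite{BM86}, Dean~\cite{D86}, and Bollob\'as and Scott~\cite{BS96}, who conjectured a linear bound. Our starting point is the following result.

\begin{theorem}[Knierim, Larcher, Martinsson, Noever~\cite{KLMN}]\label{thm:klmn}
An Eulerian digraph $G$ with $n$ vertices and maximum degree $\Delta\ge2$ satisfies $\tau(G)=O(n\log\Delta)$.
\end{theorem}

\paragraph{Fractional decompositions}
Building on work of Mubayi and Verstra\"ete~\cite{MV}, Bai and Wu removed the logarithm from the fractional version of Theorem~\ref{thm:klmn}.

\begin{theorem}[Bai, Wu~{\cite[Theorem 1.4]{BW}}]\label{thm:bw}
Every non-negative circulation $f$ on a digraph is a non-negative linear combination of cycles whose coefficients sum to $O\left(\sum_v\max_{e\ni v}f(e)\right)$.
\end{theorem}

We use this theorem only for error terms, so its implicit constant does not affect our leading term.

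\paragraph{The leading constant}
Take disjoint complete digraphs on $d+1$ vertices, delete an edge $u_iv_i$ from the $i$th, and add the edges $u_iv_{i+1}$ cyclically. The result is connected and $d$-regular. In any decomposition, all cycles but one stay inside a clique, so at least $n(d-1)/(d+1)$ cycles are needed. With regular tournaments in place of cliques we get an oriented graph that needs at least $n(d-1)/(2d+1)$ cycles.

Sharp upper bounds are known in very dense settings. For instance, K\"uhn and Osthus~\cite{KO13} showed that regular oriented graphs of degree at least $(3/8+o(1))n$ decompose into Hamilton cycles. For general $d$-regular digraphs, a uniformly random cycle factor has $O((n/d)\log d)$ cycles in expectation~\cite{CDGHMM}, and complete digraphs show that random factors do lose this logarithm.

\paragraph{Our results}
We determine the leading constant for nearly regular digraphs of at least polylogarithmic degree.

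\begin{theorem}\label{thm:main}
There is a constant $C$ such that every Eulerian digraph $G$ with $n$ vertices, minimum degree $\delta\ge(\log n)^C$ and maximum degree $\Delta$ satisfies
\[
\tau(G)\le\Big(1+\frac{C}{\log n}\Big)\frac{\Delta}{\delta}\,n .
\]
If $G$ is oriented, then $\tau(G)$ is at most half of this bound.
\end{theorem}

By the examples above, both constants in the next statement are best possible.

\begin{corollary}
Let $G$ be an Eulerian digraph in which all degrees are $(1+o(1))d$, where $d\ge(\log n)^{C+1}$. Then $\tau(G)\le(1+o(1))n$, and $\tau(G)\le(1/2+o(1))n$ if $G$ is oriented.
\end{corollary}

The proof also shows that only locally dense digraphs need linearly many cycles.

\begin{theorem}\label{thm:codeg}
There is a constant $C$ such that the following holds. Let $G$ be a $d$-regular digraph on $n$ vertices with $d\ge(\log n)^C$, and let $0<\kappa\le1$. If any two vertices have at most $\kappa d$ common out-neighbours, then $\tau(G)\le(\kappa+C/\log n)n$.
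\end{theorem}

Our results do not cover all Eulerian digraphs. We were unable to remove the factor $\Delta/\delta$ or the degree condition, and we return to this in Section~\ref{sec:conclusion}.

\paragraph{Structure of this paper}
Section~\ref{sec:prelim} collects notation and tools. In Section~\ref{sec:removal} we reduce our theorems to two propositions: one gives an approximate fractional decomposition, and the other disposes of a sparse leftover. Both rest on the rebalancing result of Section~\ref{sec:rebalance}. We prove the first in Sections~\ref{sec:merge} and~\ref{sec:fractional}, and the second in Section~\ref{sec:last}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $n$ is large and $\ell=\log n$ is its natural logarithm. Digraphs have no loops or parallel edges, but may have opposite edges unless they are \emph{oriented}. We write $e(A,B)$ for the number of edges from $A$ to $B$. A digraph is \emph{balanced} if the in- and out-degree agree at every vertex $v$, and their common value is the \emph{degree} $d(v)$. We extend $\tau$ to balanced digraphs. Circulations are non-negative, and the \emph{throughput} $f(v)$ of a circulation $f$ is the flow out of $v$.

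The \emph{split graph} of a digraph has two \emph{halves} $v^+,v^-$ for each vertex $v$, and an edge $u^+v^-$ for each edge $uv$. For a vertex set $W$ in a weighted graph, $\cut(W)$ is the weight of the edges with exactly one end in $W$, regardless of direction, and $\vol(W)$ is the sum of the weighted degrees in $W$. The graph has \emph{conductance at least $\psi$} if $\cut(W)\ge\psi\min\{\vol(W),\vol(W^c)\}$ for all $W$. We identify a non-negative matrix with the weighted bipartite graph on its rows and columns.

An event holds \emph{with very high probability} (w.v.h.p.) if it fails with probability $n^{-\omega(1)}$. We intersect polynomially many such events without comment. By Chernoff's inequality, a sum of independent $[0,1]$-valued variables with mean at most $\mu$ deviates from its mean by more than $\eps\mu$ with probability at most $2e^{-\eps^2\mu/3}$, for $\eps\le1$. The same holds for sampling without replacement. The upper tail bound also holds for adapted sequences whose conditional means sum to at most $\mu$.

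A family of random variables is \emph{read-$m$} if its members are functions of independent variables, each of which affects at most $m$ members. By Finner's inequality~\cite{F92}, Chernoff's bound holds for such a family with the exponent divided by $m$.

We use two standard facts about flows in directed multigraphs.
\begin{enumerate}[label=(F\arabic*)]
\item Let $b$ be a function on the vertices with sum zero, and give the edges capacities. If $|b(W)|$ is at most the capacity of the cut at $W$ for every $W$, then there are real edge values, bounded in absolute value by the capacities, with net outflow $b(v)$ at each $v$.
\item For each circulation $f\le1$ there is a random balanced subgraph that contains every edge $e$ with probability $f(e)$, and in which every $v$ has degree $\lfloor f(v)\rfloor$ or $\lceil f(v)\rceil$.
\end{enumerate}

The first two lemmas follow Karger's approach to sampling cuts~\cite{K99}.

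\begin{lemma}\label{lem:connect}
Consider a graph or digraph on at most $2n$ vertices, with edge weights at most $\beta$ and with weight at least $D$ incident with each vertex. For $k\le D/8$, one can delete edges of total weight at most $16k\beta n/D$ so that every non-empty cut has weight at least $k$.
\end{lemma}

\begin{proof}
Repeatedly delete a non-empty cut of weight less than $k$. If we end with $t$ components, we have deleted weight at most $kt$. A component with at most $D/(4\beta)$ vertices is incident with deleted weight at least $D/2$, so there are at most $4kt/D\le t/2$ of these. There are at most $8\beta n/D$ others. Hence $t\le16\beta n/D$.
\end{proof}

\begin{lemma}\label{lem:cuts}
Consider a directed multigraph on at most $2n$ vertices with weights $c_e$, in which every non-empty cut has weight at least $k$. Let $X_e\in[0,1]$ be a read-$m$ family with $\E X_e\le c_e$. If $\eps\le1$ and $k\ge m\ell^2/\eps^2$, then w.v.h.p.\ every vertex set $W$ satisfies
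\[
\Big|\sum_{e\text{ leaves }W}(X_e-\E X_e)\Big|\le\eps\cut(W).
\]
\end{lemma}

\begin{proof}
It suffices to treat each component. For every integer $j\ge1$, a component has at most $(2n)^{2j}$ cuts of weight at most $jk$, see~\cite{K99}. A set $W$ with $\cut(W)\ge jk$ fails with probability at most $2e^{-j\ell^2/3}$. Now take a union bound.
\end{proof}

The next lemma is a form of the boundary-linked expander decomposition of Goranci, R\"acke, Saranurak and Tan~\cite{GRST}.

\begin{lemma}\label{lem:decomp}
Consider a graph with at most $2n$ vertices and maximum degree at most $\Delta\le2n$, and let $1/\Delta\le\varphi\le1$. There is a vertex partition with at most $12\varphi\Delta n\ell$ crossing edges and the following property. Let $x(h)$ be the number of crossing edges at $h$, and put $w(h)=\varphi\Delta+x(h)/\ell^2$. Then for every part $K$ and every $W\subseteq K$,
\[
e(W,K\setminus W)\ge\min\{w(W),w(K\setminus W)\}.
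\]
\end{lemma}

\begin{proof}
Start with one part and split along violating sets for as long as possible, updating $w$ each time. The potential $\sum_K w(K)\log w(K)$ is non-negative and starts at no more than $6\varphi\Delta n\ell$. Suppose that we split off $W$, with $w(W)\le w(K)/2$, and cut $e<w(W)$ edges. With the old weights the potential drops by at least $w(W)\log2$. The update raises it by at most $(2e/\ell^2)\cdot3\ell$. So it drops by at least $e/2$ in total.
\end{proof}

We also need to sample vertices. In a weighted bipartite graph with sides $A$ and $B$, for $v\in B$ and $Y\subseteq A$, let $g_v(Y)$ be the smaller of the weights that $v$ sends to $Y$ and to $A\setminus Y$. This is the least possible contribution of $v$ to a cut that meets $A$ in $Y$.

\begin{lemma}\label{lem:sample}
Suppose that $|A|,|B|\le n$, all edge weights are at most $\beta$, and all degrees in $A$ are at most $2$. Let $B'\subseteq B$ contain each vertex independently with probability at least $p$. Then w.v.h.p.\ every $Y\subseteq A$ satisfies
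\[
\sum_{v\in B'}g_v(Y)\ge p\sum_{v\in B}g_v(Y)-\ell\sqrt\beta\,|Y|.
\]
\end{lemma}

\begin{proof}
We may assume that all probabilities equal $p$. Let $Z_s$ be the maximum, over $|Y|=s$, of $|\sum_v(\mathbf 1_{v\in B'}-p)g_v(Y)|$. Each $g_v(Y)$ is a $1$-Lipschitz function of the weight from $v$ to $Y$, and it vanishes at zero. Write $c_{uv}$ for the weights and take independent uniform signs $\sigma_v$. Symmetrisation and the contraction principle~\cite[Theorem 4.12]{LT} give, for $\lambda>0$,
\[
\E e^{\lambda Z_s}\le\E\exp\Big(2\lambda s\max_{u\in A}\Big|\sum_v\sigma_vc_{uv}\Big|\Big)\le2n\,e^{4\lambda^2s^2\beta}.
\]
Hence $\Pr[Z_s>\ell\sqrt\beta s]\le2ne^{-\ell^2/16}$.
\end{proof}

\begin{lemma}\label{lem:cond}
Let $H$ be a weighted bipartite graph with conductance at least $\psi$, where $\psi\le1$.
\begin{enumerate}
\item If we delete vertices so that each remaining vertex loses at most a $\psi/4$ fraction of its degree, then the conductance stays at least $\psi/2$.
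\item In the setting of Lemma~\ref{lem:sample}, let all degrees in $A$ be at least $2\ell\sqrt\beta/(p\psi)$, and let $K\ge1$. Then w.v.h.p.\ $H[A,B'']$ has conductance at least $\psi/(5K)$ for every $B''\supseteq B'$ that receives at most a $Kp$ fraction of each degree in $A$.
\item If $H$ is a square matrix with row and column sums $1\pm\eps$, where $\eps\le\psi/6$, then there is a doubly stochastic $H'$ with $|H'-H|\le(2\eps/\psi)H$ entrywise. It has conductance at least $\psi/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), apply the conductance of $H$ to the side of the cut with smaller volume in $H$.

For (ii), use primes for the sampled graph. Given $W$, put $Y=W\cap A$. After complementing, we may assume that $\vol(Y)\le\vol(A\setminus Y)$. The sum $\sum_{v\in B}g_v(Y)$ is the weight of a cut of $H$, and so is at least $\psi\vol(Y)$. Lemma~\ref{lem:sample} gives $\cut'(W)\ge p\psi\vol(Y)/2$. Therefore
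\[
\vol'(W)\le2\vol'(Y)+\cut'(W)\le(4K/\psi+1)\cut'(W).
\]

For (iii), direct the edges from rows to columns. The required changes of net outflow sum to zero. Their sum over $W$ is at most $\eps\min\{|W|,|W^c|\}\le(2\eps/\psi)\cut(W)$ in absolute value, so (F1) applies. No entry changes by more than a third, which gives the last assertion.
\end{proof}

\section{Removing cycles at random}\label{sec:removal}

Both theorems follow from one statement, in which the number of cycles is governed by the size of the smallest dense pairs of sets.

\begin{definition}
A digraph is \emph{$(D,s)$-spread} if the following holds for all non-empty vertex sets $A,B$, where $m=\max\{|A|,|B|\}$. If $e(A,B)\ge Dm$, then $|B|\ge s/2$. If in addition $|A\triangle B|\le m/\ell$, then $|B|\ge s$.
\end{definition}

\begin{theorem}\label{thm:tech}
There is a constant $C$ such that the following holds. Let $G$ be a balanced digraph on $n$ vertices with degrees in $[\delta,\Delta]$, where $\delta\ge\ell^C$ and $\Delta\le\min\{\ell^2\delta,n\}$. If $G$ is $((1-4/\ell)\delta,s)$-spread, then
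\[
\tau(G)\le(1+3/\ell)\,n\Delta/s+O(n/\ell).
\]
\end{theorem}

We first deduce the results of the introduction.

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:codeg}]
By taking $C$ large we may assume that $n$ is large. If $\Delta>\ell^2\delta$, then Theorem~\ref{thm:klmn} gives the bound. Otherwise we apply Theorem~\ref{thm:tech}, and need only choose $s$. Suppose that $e:=e(A,B)\ge(1-4/\ell)\delta m$. As $e\le|A||B|$, we have $|B|\ge(1-4/\ell)\delta$. So $s=(1-4/\ell)\delta$ always works.

If $G$ is oriented and $|A\triangle B|\le m/\ell$, then $e\le m^2-|A\cap B|^2/2\le(1+2/\ell)m^2/2$. Hence $|B|\ge(1-1/\ell)m\ge2(1-7/\ell)\delta$, and we can take $s=2(1-7/\ell)\delta$.

For Theorem~\ref{thm:codeg}, count ordered pairs of distinct vertices in $A$ together with a common out-neighbour in $B$. Convexity gives $\kappa d|A|^2\ge e(e/|B|-1)\ge(1-9/\ell)d^2|A|^2/|B|$. So we can take $s=(1-9/\ell)d/\kappa$.
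\end{proof}

Call a digraph \emph{$C$-admissible} if it is balanced, has $n$ vertices, and has degrees in $[\delta,\Delta]$, where $\delta\ge\ell^C$ and $\Delta\le\min\{2\ell^2\delta,2n\}$. We write $M_H$ for the adjacency matrix of $H$. The rest of the paper is devoted to the following two propositions.

\begin{proposition}\label{prop:frac}
There is a constant $C_1\ge10$ such that the following holds. If $G$ is $C_1$-admissible and $((1-1/\ell)\delta,s)$-spread, then its cycles $\Gamma$ have weights $\lambda_\Gamma\ge0$ such that
\begin{enumerate}
\item $\sum_\Gamma\lambda_\Gamma\le(1+1/\ell)n\Delta/s+n/\ell^3$;
\item in each row and column of $M_G-\sum_\Gamma\lambda_\Gamma M_\Gamma$, the absolute values sum to at most $\delta/\ell^5$.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{prop:reserve}
For every $a\ge3$ there is a $C$ such that the following holds. Every $C$-admissible digraph $G$ has a balanced subgraph $R$ of maximum degree at most $\delta/\ell$ such that $\tau(R\cup L)=O(n/\ell)$ for every balanced $L\subseteq G-R$ of maximum degree at most $\ell^a$.
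\end{proposition}

The idea is to sample one cycle at a time from Proposition~\ref{prop:frac}. The remaining digraph then resembles a random subgraph of $G$. Its degrees fall while $s$ stays the same, so the costs form a geometric series.

\begin{proof}[Proof of Theorem~\ref{thm:tech}]
Take $R$ from Proposition~\ref{prop:reserve} with $a=C_1+3$, and put $G_0=G-R$. Let $h=n^{-3}$ and $q_i=(1-h)^i$. Let $T$ be the first index with $q_T\delta\le4\ell^{C_1}$, so that $T\le\ell/h$. We construct $G_0\supseteq G_1\supseteq\dots\supseteq G_T$. Call $G_i$ \emph{good} if the operator norm and the absolute values of all row sums of
\[
E_i=M_{G_i}/q_i-M_{G_0}
\]
are at most $\delta/\ell$. We stop if we reach a digraph that is not good.

A good $G_i$ has degrees between $\delta_i=q_i(1-2/\ell)\delta$ and $\Delta_i=q_i(1+1/\ell)\Delta$, so it is $C_1$-admissible. If $e_{G_i}(A,B)\ge(1-1/\ell)\delta_im$, then
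\[
e_G(A,B)\ge e_{G_i}(A,B)/q_i-\|E_i\|m\ge(1-4/\ell)\delta m.
\]
Thus $G_i$ is $((1-1/\ell)\delta_i,s)$-spread. Take the weights from Proposition~\ref{prop:frac}, and obtain $G_{i+1}$ by removing at most one cycle, where $\Gamma$ is chosen with probability $h\lambda_\Gamma$.

The conditional mean of $E_{i+1}-E_i$ is $h(M_{G_i}-\sum\lambda_\Gamma M_\Gamma)/q_{i+1}$. Over all steps, these means contribute at most $2\delta/\ell^4$ to the norm and to each row sum. The martingale differences have norm at most $2/q_T$. The matrix $M_\Gamma M_\Gamma^{\mathsf T}=M_\Gamma^{\mathsf T}M_\Gamma$ is the diagonal indicator of $V(\Gamma)$, so both predictable quadratic variations have norm at most $\sum_{i<T}3h\Delta/q_{i+1}\le3\Delta/q_T$. By the matrix Freedman inequality~\cite{T11}, the martingale reaches norm $\delta/(2\ell)$ with probability at most
\[
2n\exp\big(-\Omega(q_T\delta^2/(\ell^2\Delta))\big)=n^{-\omega(1)}.
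\]
The scalar inequality gives the same bound for each row sum. So w.v.h.p.\ every $G_i$ is good.

Since $\sum_ihq_i\le1$, the expected number of removed cycles is at most $(1+1/\ell)^2n\Delta/s+n/\ell^2$. Hence some outcome reaches a good $G_T$ after removing at most $(1+3/\ell)n\Delta/s+n/\ell$ cycles. The degrees of $G_T$ are at most $\ell^a$, so $\tau(R\cup G_T)=O(n/\ell)$.
\end{proof}

\section{Rebalancing}\label{sec:rebalance}

We will let each vertex choose a role at random, and weight the edges according to the roles of their ends. Such a weighting is only approximately balanced, and at a small cut the error may be impossible to repair. We show that this obstruction disappears once a few vertices are denied their choice. The closest earlier statement is the estimate of Bai and Wu for cuts in a random induced subgraph~\cite[Proposition 3.3]{BW}.

\begin{proposition}\label{prop:rebalance}
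For every $a\ge10$ there is a $C$ such that, with $p=\ell^{-a}$, every $C$-admissible digraph $G$ has a set $Z_0$ of at most $pn$ vertices with the following property.

Let $(\omega_v)$ be independent random variables with finitely many values, constant for $v\in Z_0$. Suppose that $\omega_v$ determines a number $t_v$ and whether $v$ is \emph{open} or \emph{closed}, and that $\omega_u,\omega_v$ determine a weight $X_{uv}\in[0,1/p]$ for each edge $uv$. Assume the following.
\begin{enumerate}
\item Given $\omega_v$, the expected in-weight and the expected out-weight of $v$ both equal $t_v$.
\item Each vertex is open with probability at least $p$, and $X_e\ge p$ if both ends of $e$ are open.
\item Given $\omega_v$ with $t_v>0$, there are $p\Delta$ in-edges and $p\Delta$ out-edges at $v$ that have weight at least $p$ whenever their other end is open.
\end{enumerate}
Then w.v.h.p.\ there is a circulation $y$ with $|y(e)-X_e|\le pX_e$ for all edges, $y(v)=t_v$ for closed $v$, and $|y(v)-t_v|\le p\delta$ for open $v$.
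\end{proposition}

\begin{proof}
Put $\eta=p^{100}$ and $\varphi=\eta^2$. Apply Lemma~\ref{lem:decomp} to the split graph, and call the parts \emph{clusters}. We put three kinds of vertices into $Z_0$.

First, take every vertex that has a half $h$ with $x(h)>\eta\Delta$. There are at most $24\eta\ell n$ of these.

Second, apply Lemma~\ref{lem:connect} to the split graph with $k=\sqrt\eta\,\delta$, and take the at most $32\sqrt\eta\,n$ ends of the deleted edges. The other crossing edges form a directed multigraph $H_1$ on the clusters, in which every non-empty cut has at least $\sqrt\eta\,\delta$ edges.

Third, for each vertex $v$ not of the first kind, draw an arc from the cluster of $v^-$ to the cluster of $v^+$. The clusters involved have at least $\delta/2$ halves each, so there are at most $4n/\delta$ of them. Repeatedly delete non-empty cuts with fewer than $\sqrt\delta$ arcs, and take the at most $4n/\sqrt\delta$ vertices whose arcs are deleted. Let $H_2$ be the remaining multigraph. In total $|Z_0|\le pn$.

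\medskip\noindent\emph{Between clusters.}
On $H_1$, the variables $pX_e$ form a read-$2\eta\Delta$ family, as do the indicators that both ends of $e$ are open. Apply Lemma~\ref{lem:cuts} to both families, with unit weights and $\eps=p^{20}$. Across a cut with $j$ edges, the net flow of $X$ differs from its mean by at most $2p^{19}j$, and at least $p^2j/2$ edges have two open ends. By (F1), we can change the weights of such edges by at most $4p^{17}$ each so that the net outflow of every cluster equals its mean. Here we use that crossing edges outside $H_1$ have constant weight.

Argue in the same way on $H_2$, with the variables $pt_v/\Delta$, the indicators that $v$ is open, and $\eps=\delta^{-1/5}$. We obtain numbers $t'_v$, with $t'_v=t_v$ for closed $v$ and $|t'_v-t_v|\le\delta^{0.9}$ for open $v$, such that for every cluster $K$,
\[
\sum_{v^+\in K}t'_v-\sum_{v^-\in K}t'_v=\sum_{v^+\in K}\E t_v-\sum_{v^-\in K}\E t_v.
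\]

For $h=v^\pm$, let $b(h)=\pm(t'_v-\text{current weight at }h)$. By (i) and the last two paragraphs, $b$ sums to zero on each cluster. W.v.h.p.\ the original weight at each half $v^\pm$ is $t_v\pm\delta^{2/3}$. Thus
\begin{equation}\label{eq:defect}
|b(h)|\le2\delta^{0.9}+4p^{17}x(h)\le p^{16}w(h).
\end{equation}
If $t_v=0$, then $v$ is closed and $b(v^\pm)=0$.

\medskip\noindent\emph{Inside a cluster.}
Fix a cluster $K$ with at least two halves. Lemma~\ref{lem:decomp} first gives $d_K(h)\ge\varphi\Delta$ for all $h\in K$. Hence $w(K\setminus\{h\})\ge(\varphi\Delta)^2\ge w(h)$, and so $d_K(h)\ge w(h)$. Call an edge of $K$ \emph{usable} if $X_e\ge p$. For $W\subseteq K$, let $\cut(W)$ count the edges of $K$ cut by $W$, and let $U(W)$ count the usable ones. We show that w.v.h.p.
\begin{equation}\label{eq:goal}
|b(W)|\le p^2U(W)\quad\text{for all }W\subseteq K.
\end{equation}
Then (F1) removes all defects by changing each usable edge by at most $p^2\le pX_e$, which proves the proposition.

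Using extra randomness, mark some open vertices so that each vertex is marked independently with probability exactly $p/2$. Let $A$ consist of the halves $v^+\in K$ with $v$ marked, and $B$ of the halves $v^-\in K$ with $v$ open. Given $A$, the halves $v^-$ lie in $B$ independently with probability at least $p/2$. All edges between $A$ and $B$ are usable. W.v.h.p.\ each $v^-\in K$ has at least $p\varphi\Delta/4$ neighbours in $A$. Also, each half $h=v^\pm\in K$ with $t_v>0$ has at least $p^2d_K(h)/8$ usable edges to $A\cup B$. This follows from (ii) if $v$ is open, and from (iii) and $x(h)\le\eta\Delta$ if it is closed.

Given $W$, put $Y=W\cap(A\cup B)$. After complementing, assume that $|Y|\le|A\cup B|/2$. Extend $Y$ to a set $W'\subseteq K$ in two rounds. First place each $v^-\notin B$ on the side of the majority of its neighbours in $A$. This adds at most $8|Y|/(p\varphi)$ halves. Then place each $v^+\notin A$ on the side of the majority of all its neighbours. Apply Lemma~\ref{lem:sample} to each round, with edge weights $1/\Delta$. Each round multiplies the size of the cut by at most $3/p$, apart from the additive error. So
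\[
\cut(W')\le9p^{-2}U(W)+\delta^{2/3}|Y|.
\]
Since $\cut(W')\ge\varphi\Delta|Y|$, this gives $\cut(W')\le18p^{-2}U(W)$.

By \eqref{eq:defect}, Lemma~\ref{lem:decomp} and $b(K)=0$, we have $|b(W')|\le p^{16}\cut(W')$. If $h\in W\triangle W'$, then every edge from $h$ to $A\cup B$ is cut by $W$ or by $W'$. Therefore
\[
\sum_{h\in W\triangle W'}|b(h)|\le p^{16}\cdot8p^{-2}\big(U(W)+\cut(W')\big).
\]
Altogether $|b(W)|\le200p^{12}U(W)$, which implies \eqref{eq:goal}.
\end{proof}

\section{Merging cycles in an expander}\label{sec:merge}

To merge all cycles that pass through an expander, we need a random Hamilton cycle with nearly prescribed edge probabilities. Hamiltonicity of undirected regular expanders in this range was proved by Brada\v c and Janzer~\cite{BJ}. Our switches follow the use of sorting networks in~\cite{KLOP,HMMP}.

\begin{proposition}\label{prop:ham}
For every $a\ge1$ there is a $C$ such that the following holds with $\psi=\ell^{-a}$. Let $Q$ be a doubly stochastic $N\times N$ matrix, $N\le n$, with conductance at least $\psi$ and entries at most $\beta=\ell^{-C}$. Then there is a random directed Hamilton cycle $\Gamma$ in the support of $Q$ such that, in each row and column of $\E M_\Gamma-Q$, the absolute values sum to at most $\psi$.
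\end{proposition}

Let $t$ be a power of two with $\ell^2/\psi^2\le t<2\ell^2/\psi^2$. By Cheeger's inequality, the second singular value of $Q$ is at most $1-\psi^2/2$. So every product of at least $t/3$ factors from $\{Q,Q^{\mathsf T}\}$ has all entries in $[2/(3N),4/(3N)]$. Call $D\subseteq[N]$ \emph{$\gamma$-sparse} if every row and column of $Q$ has weight at most $\gamma$ on $D$. This implies $|D|\le\gamma N$.

A \emph{request} asks for a walk with given ends and a given length between $t$ and $2t$. The walk is \emph{forward} if all steps follow $Q$, and \emph{alternating} if they follow $Q,Q^{\mathsf T},Q,\dots$ in turn.

\begin{claim}\label{cl:connect}
Let $D$ be $\gamma$-sparse, where $t^{-10}\le\gamma\le t^{-3}$. Consider requests with ends in $D$, where each vertex starts at most one and ends at most one. Suppose that all are forward, or all are alternating of length $2t$. There is a random procedure that w.v.h.p.\ satisfies all requests, with distinct inner vertices outside $D$ whose union with $D$ is $20t\gamma$-sparse. It uses each vertex outside $D$ with probability at most $8t\gamma$.
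\end{claim}

\begin{proof}
Treat the requests in turn, and abort if the used set, including $D$, ceases to be $20t\gamma$-sparse. For a request from $x$ to $y$ of length $s$, choose a walk with probability proportional to the product of its entries. Write $Q_{i,j}$ for the product of the matrices of steps $i+1,\dots,j$. The $j$th vertex equals $v$ with probability at most $2Q_{0,j}(x,v)$ if $j\le s/2$, and at most $2Q_{j,s}(v,y)$ otherwise. So it has already been used with probability at most $40t\gamma$.

Two inner positions coincide with probability at most $2\beta$. Indeed, they divide the walk into three stretches. One has length at least $t/3$, another has transition probabilities at most $\beta$, and we sum over the third. Hence the inner vertices are new and distinct with probability at least $1/2$, and we condition on this.

By sparseness and double stochasticity, $\sum_{x\in D}Q_{0,j}(x,v)\le\gamma$ for $j\ge1$, and similarly at the other end. So the conditional probabilities of using $v$ sum to at most $8t\gamma$. Consequently, the weight added to a fixed row or column is a sum of terms in $[0,2t\beta]$ whose conditional means total at most $8t\gamma$. W.v.h.p.\ it stays below $16t\gamma$, and we never abort.
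\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ham}]
Let $m=\lfloor N/t^{10}\rfloor$. Choose disjoint uniformly random sets $I,O,J$ of sizes $m,m,m-1$. W.v.h.p.\ their union is $4t^{-10}$-sparse.

Use Claim~\ref{cl:connect} to find disjoint alternating cycles of length $2t$, one through each vertex of $J$. Write such a cycle as $a_0,b_0,\dots,a_{t-1},b_{t-1}$, with indices modulo $t$. It consists of the two matchings $\{a_ib_i\}$ and $\{a_ib_{i-1}\}$. We turn it into a \emph{switch} by adding a forward path from $b_i$ to $a_{i-2}$ for each $i\ne0,1$. With the first matching, the switch consists of paths from $a_{-2}$ to $b_0$ and from $a_{-1}$ to $b_1$, because $t$ is even. With the second, it consists of paths from $a_{-2}$ to $b_1$ and from $a_{-1}$ to $b_0$, because $t$ is coprime to $3$. In both states the two paths cover the switch.

Put all switches in their first state. Add forward paths to form $m$ disjoint \emph{strands} from $I$ to $O$, so that the two paths of the $i$th switch lie on strands $i$ and $i+1$. A second application of Claim~\ref{cl:connect} provides all the forward paths, both inside and between switches. We give them length $t$, except that some of the $m$ paths starting in $I$ get length $t+1$. In this way the set $W$ of unused vertices has size $km$ for an integer $k$. With $\gamma=t^{-7}$, the complement of $W$ is $\gamma$-sparse, and it contains any given vertex with probability at most $\gamma$.

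Partition $W$ uniformly at random into sets $W_1,\dots,W_k$ of size $m$, and put $W_0=O$ and $W_{k+1}=I$. W.v.h.p.\ each matrix $Q_i=(N/m)Q[W_i,W_{i+1}]$ has row and column sums $1\pm O(\gamma)$.

It also has conductance $\Omega(\psi)$. To see this, expose its two index sets one after the other, starting with $I$ or $O$ if one of them is involved. Each is a uniform $m$-subset of the complement of a $2\gamma$-sparse set, and so can be coupled to contain, w.v.h.p., an independent sample of density $m/(2N)$. For each of the two sets, apply Lemma~\ref{lem:cond}(i), and then Lemma~\ref{lem:cond}(ii) with $K=4$.

By Lemma~\ref{lem:cond}(iii) and Birkhoff's theorem, there is a random perfect matching from $W_i$ to $W_{i+1}$ with edge probabilities $(1\pm O(\gamma/\psi))Q_i$. These matchings and the strands form disjoint cycles that cover $[N]$, each containing a strand. Go through the switches in order, and flip a switch whenever its two paths lie on different cycles. Each flip merges two cycles, so we end with a Hamilton cycle $\Gamma$.

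Two distinct vertices $u,v$ lie in consecutive sets $W_i,W_{i+1}$ with probability at least $(1-O(\gamma))m/N$. After conditioning on the success of the construction, we get
\[
\Pr[uv\in\Gamma]\ge(1-O(\gamma/\psi))Q(u,v)-n^{-\omega(1)}.
\]
Both $\E M_\Gamma$ and $Q$ are doubly stochastic. So the absolute values in each row and column of their difference sum to $O(\gamma/\psi+\beta)\le\psi$.
\end{proof}

\section{A fractional decomposition}\label{sec:fractional}

We now prove Proposition~\ref{prop:frac}. We divide most of the split graph into expanders, called cells, and take a random family of vertex-disjoint cycles. Each cell has a well-distributed set of flexible halves, which we may rematch so as to merge all cycles through them. Rebalancing lets us insist that almost every vertex of the family has a flexible half. The cycles that escape merging are then confined to few vertices, and Theorem~\ref{thm:bw} deals with them.

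\begin{proof}[Proof of Proposition~\ref{prop:frac}]
Put $r=(1+1/\ell)\Delta$, $\psi=\ell^{-20}$ and $p=\psi^{20}$. Take $Z_0$ from Proposition~\ref{prop:rebalance}.

\medskip\noindent\emph{Cells.}
Delete the halves of $Z_0$ from the split graph and apply Lemma~\ref{lem:decomp} with $\varphi=\psi$. At most $26\psi\ell^3\delta n$ edges of $G$ lie inside no part. A part $S$ is a \emph{cell} if at most $e(S)/\ell$ edges of the full split graph leave it. Write $S^\pm=\{v:v^\pm\in S\}$. A cell has minimum degree at least $\psi\Delta$, has conductance at least $\psi$, and satisfies
\begin{equation}\label{eq:cell}
e(S^+,S^-)\ge(1-1/\ell)\delta\max\{|S^+|,|S^-|\}.
\end{equation}
Any other part $S$ is left by at least $\delta|S|/(2\ell+1)$ edges.

Call $v$ \emph{normal} if each of its halves lies in a cell and has at least $4d(v)/5$ neighbours in that cell. By the counts above, the set $Z$ of all other vertices has size at most $\psi\ell^5n$.

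\medskip\noindent\emph{Random roles.}
Replace each edge $e$ by a \emph{flexible} and a \emph{rigid} copy. Give them the weights $c^{\rm f}_e=2/3$ and $c^{\rm r}_e=1/3$ if $e$ lies in a cell, and $c^{\rm f}_e=0$ and $c^{\rm r}_e=1$ otherwise. For a half $h$ and $*\in\{\mathrm f,\mathrm r\}$, put $q^*_h=\sum_{e\ni h}c^*_e/r$. Then $q^{\rm r}_h\ge\delta/(3r)$, and $q^{\rm f}_h\ge\psi/2$ if $h$ is in a cell.

The vertices of $Z_0$ are open. Every other vertex is open with probability $p$, independently. A closed vertex $v$ is \emph{present} with probability $d(v)/r$. If it is present, each of its halves $h$ becomes flexible with probability $rq^{\rm f}_h/d(v)$, and rigid otherwise. For $v\in Z$ the two halves decide independently. For normal $v$, each half is rigid with probability between $1/3$ and $7/15$, and we make these two events disjoint.

Put $\xi^*_h=1$ for the halves of open vertices. For a closed vertex, put $\xi^*_h=1/q^*_h$ if $h$ has state $*$, and $\xi^*_h=0$ otherwise. Give the copies of $e=hh'$ the weights $X^*_e=c^*_e\xi^*_h\xi^*_{h'}$, and let $X_e=X^{\rm f}_e+X^{\rm r}_e$. Then $\E X_e=1$ and $X_e\le5/\psi^2$. The hypotheses of Proposition~\ref{prop:rebalance} hold, where $t_v$ is $d(v)$ if $v$ is open, $r$ if it is closed and present, and $0$ otherwise.

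We condition on the conclusion of that proposition, and on the other very likely events about the roles that are used below. This changes all expectations by $n^{-\omega(1)}$. Divide the resulting circulation $y$ between the two copies of each edge in proportion to $X^*_e$. Its throughput is at most $r$ everywhere. So (F2), applied to $y/r$, gives a random family $\sigma$ of vertex-disjoint cycles that covers every present closed vertex.

\medskip\noindent\emph{Merging.}
Fix a cell $S$. Let $T_0$ be its set of flexible halves, and let $T$ be the set of its halves covered by flexible edges of $\sigma$. Then $T_0\subseteq T$, the halves in $T\setminus T_0$ belong to open vertices, and $T$ has equally many halves on both sides. On the edges of $S$, put
\[
Q(h,h')=\frac{2}{3r\,q^{\rm f}_hq^{\rm f}_{h'}} .
\]
This equals $X^{\rm f}/r$ on $T_0$. W.v.h.p.\ every $h\in S$ sends $Q$-weight $1\pm2p$ to $T_0$ and has at most $2pd_S(h)$ open neighbours in $S$. So, whatever $\sigma$ is, $Q[T]$ has row and column sums $1\pm5p/\psi$.

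The halves $v^+$ lie in $T_0$ independently with probability at least $\psi^3$. Given their outcomes, the same is true of the halves $v^-$. Apply Lemma~\ref{lem:cond}(ii) twice, with edge weights $1/\Delta$ and $K=\psi^{-3}$. The non-zero entries of $Q$ differ by a factor of at most $4/\psi^2$, so w.v.h.p.\ $Q[T_0]$ has conductance at least $\psi^{10}$.

Now let $W\subseteq T$ with $|W\cap T_0|\le|T_0|/2$. In $Q[T]$ we have $\cut(W)\ge\psi^{10}|W\cap T_0|/2$. Every half sends weight at least $1/2$ to $T_0$, so $|W\setminus T_0|/2\le\cut(W)+2|W\cap T_0|$. Hence $Q[T]$ has conductance at least $\psi^{11}$. By Lemma~\ref{lem:cond}(iii), multiplying its entries by factors $1\pm10\psi^8$ makes it doubly stochastic, with conductance at least $\psi^{12}$.

Deleting the flexible edges of $S$ from $\sigma$ breaks the cycles that contain them into paths, possibly single vertices. Identify the column at the start of each path with the row at its end. Proposition~\ref{prop:ham} then gives a random perfect matching of $T$ that joins these paths into one cycle. Use it as the new set of flexible edges in $S$. Do this for all cells in turn, and call the result $\sigma'$. Each step only merges the vertex sets of cycles. So in $\sigma'$ all flexible edges of any one cell lie on a single cycle.

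We next compare $r\E M_{\sigma'}$ with $M_G=\E X$. The rigid edges are unchanged and, given the roles, have probabilities $(1\pm p)X^{\rm r}/r$. For $h\in T_0$, the probabilities of the flexible edges at $h$ differ from $X^{\rm f}/r$ by $O(\psi)$ in total. For a half of an open vertex the difference is $O(1)$, but a half in a cell is open only with probability $p$. Hence in each row and column of $r\E M_{\sigma'}-M_G$, the absolute values sum to $O(\psi r)\le\delta/\ell^5$. It remains to write $r\E M_{\sigma'}$ as a combination of cycles with total weight as in (i).

\medskip\noindent\emph{Counting.}
Consider a cycle of $\sigma'$ that has a flexible edge, and assign to it the sets $S^-$ of the cells in which it has flexible edges. Different cycles receive disjoint sets. By \eqref{eq:cell} and spreadness, a cycle with at least two cells receives at least $s$ vertices.

Suppose that a cycle has only one cell $S$. Then no vertex of $S^+\triangle S^-$ has two flexible halves. A normal vertex has two flexible halves with probability at least $\ell^{-3}$, so w.v.h.p.\ this situation forces $|(S^+\triangle S^-)\setminus Z|\le\ell^5$. By \eqref{eq:cell}, both sides of $S$ have size at least $\delta/2$. So either the second clause of spreadness gives $|S^-|\ge s$, or $S^+\cup S^-$ contains at least $\delta/(4\ell)$ vertices of $Z$. Thus at most $n/s+8\ell|Z|/\delta$ cycles have a flexible edge. After averaging and multiplying by $r$, they have total weight at most $rn/s+O(\psi\ell^8n)$.

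A cycle without flexible edges contains no closed normal vertex. Given the roles, $r$ times the expected sum of these cycles is therefore a circulation on $Z$ and the open vertices, of which there are w.v.h.p.\ at most $2\psi\ell^5n$ in all. Its values are at most $2X^{\rm r}_e\le\ell^5$. By Theorem~\ref{thm:bw}, it is a combination of cycles of total weight $O(\psi\ell^{10}n)$. Averaging over the roles completes the proof.
\end{proof}

\section{The last edges}\label{sec:last}

To prove Proposition~\ref{prop:reserve}, we move the problem onto a small vertex set $U$, where a logarithmic loss is harmless. This is the usual aim of iterative absorption, see for example~\cite{BKLO}. The first lemma describes the digraphs that we can finish.

\begin{lemma}\label{lem:terminal}
Let $H$ be a balanced digraph on at most $n$ vertices, $U$ a vertex set, and $F$ an edge set. Suppose that all degrees outside $U$ are at most $D\ge1$, and that in $H-F$ every walk of length two meets $U$. Suppose also that, for all $u,v\in U$, there are at most $\mu\ge1$ non-trivial walks from $u$ to $v$ in $H-F$ with no inner vertex in $U$. Then $\tau(H)\le|F\cap E(H)|+O(D|U|\mu\ell)$.
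\end{lemma}

\begin{proof}
Remove cycles through the edges of $F$ until none is left. Split each vertex of $U$ into balanced copies of degree at most $D$, and add loops to make the digraph regular. By K\H onig's theorem, what remains of $H$ is a union of at most $D$ edge-disjoint balanced subgraphs, each with degrees at most one outside $U$.

In each subgraph, suppress the vertices outside $U$. We get a balanced multigraph on $U$ with multiplicities at most $\mu$, whose cycles correspond to cycles of $H$. It has at most $\mu|U|$ loops. While $m$ other edges remain, Theorem~\ref{thm:bw} gives a cycle of length $\Omega(m/(\mu|U|))$. So $O(\mu|U|\ell)$ cycles exhaust it.
\end{proof}

The second lemma finds a balanced subgraph that lies almost entirely inside a random edge set.

\begin{lemma}\label{lem:sparsify}
Let $c$ be a circulation on an $n$-vertex digraph, with values at most $\beta\le1$ and throughput at least $D\ge m\ell^3$ at every vertex. Let $S$ be a random edge set whose indicators form a read-$m$ family with means $c(e)$. There is a fixed edge set $F$ with $c(F)=O(m\ell^2\beta n/D)$ such that w.v.h.p.\ $S$ has the following property. There is a random balanced subgraph of $S\cup F$, in which each $v$ has degree between $c(v)/10$ and $c(v)$, that contains each $e\in S\setminus F$ with probability at least $3/8$ and each $e\in F$ with probability $c(e)/2$.
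\end{lemma}

\begin{proof}
Take $F$ from Lemma~\ref{lem:connect} with $k=100m\ell^2$, and apply Lemma~\ref{lem:cuts} with $\eps=1/10$ to the other edges. Across any cut, the net number of edges of $S\setminus F$ differs from its mean by at most a quarter of their total number. By (F1), there is a circulation $y$ that equals $c$ on $F$, lies in $[3/4,5/4]$ on $S\setminus F$, and vanishes elsewhere. W.v.h.p.\ the out-degree of each $v$ in $S\setminus F$ is within $c(v)/10$ of its mean. Now apply (F2) to $y/2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:reserve}]
Put $k=\ell^a$, $K=k^{1000}$, $p=K^{-2}$ and $\theta=K^{-3/4}$.

\medskip\noindent\emph{The reserve.}
Take $Z_0$ from Proposition~\ref{prop:rebalance}. Let $\xi_v=1$ on $Z_0$. Elsewhere, independently, let $\xi_v=1/p$ with probability $p$, and $\xi_v=0$ otherwise. Let $U=\{v:\xi_v>0\}$ be the set of open vertices. Apply the proposition with $X_{uv}=(\xi_u+\xi_v)/2$ and $t_v=d(v)(\xi_v+1)/2$. Fix an outcome with $|U|\le3pn$ for which the circulation $y$ exists, and put $c=20Ky/\delta$.

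The circulation $c$ is supported on edges that meet $U$, and its values are at most $\beta=40K^3/\delta$. Its throughput is between $10K$ and $40\ell^2K^3$ everywhere, and at most $20\ell^2K$ outside $U$. Apply Lemma~\ref{lem:sparsify} to an independent sample $S$. The expected number of walks of length two in $S$ between given ends is at most $40\ell^2K^3\beta\le1$. These walks are edge-disjoint, so w.v.h.p.\ there are at most $\ell^2$ of them.

We thus obtain a balanced subgraph $R$, all of whose edges meet $U$, with degrees between $c(v)/10$ and $c(v)\le\delta/\ell$. We may choose it to have a set $F_0$ of at most $n/\ell$ edges such that $R-F_0$ has at most $\ell^2$ walks of length two between any given ends.

Let $L$ be as in the statement. In $(R\cup L)-F_0$ there are at most $3k$ walks of length one or two between any given ends. It remains to get rid of most edges that avoid $U$.

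\medskip\noindent\emph{One batch.}
Let $H\subseteq R\cup L$ be balanced, with minimum degree at least $K^{0.9}$. Let $L'$ be its set of edges that avoid $U$, and suppose that $|L'|\ge n/\ell$. Colour the vertices red and blue uniformly at random. Each edge of $L'$ tosses a coin with success probability $4\theta$, and joins $S$ if the coin succeeds and the edge goes from red to blue. Every other edge of $H$ tosses a coin with success probability $\theta$, and joins $S$ if it succeeds. The indicators form a read-$2k$ family with means $\theta$.

For given $u,v\in U$, there are $O(\ell^2K^3k)$ walks of length three from $u$ to $v$ in $H$ with both inner vertices outside $U$. Each coin affects at most $k$ of them. So w.v.h.p.\ at most
\[
\mu=O(\theta^3\ell^2K^3k)=O(\ell^2kK^{3/4})
\]
of them lie in $S$.

Apply Lemma~\ref{lem:sparsify} to the constant circulation $\theta$ on $H$, with $D=K^{0.15}$. The exceptional set $F$ has weight at most $\theta nK^{-0.1}$. W.v.h.p.\ $S$ is such that the resulting random subgraph has at least $\theta|L'|/4$ edges of $L'$ in expectation. So we can choose a balanced $B\subseteq S\cup F$ with degrees at most $\theta d_H(v)$ and
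\begin{equation}\label{eq:batch}
|B\cap L'|-k\ell\,|B\cap F|\ge\theta|L'|/5 .
\end{equation}
In $B-F$, the edges that avoid $U$ go from red to blue, so no two of them are consecutive. Lemma~\ref{lem:terminal}, with degree bound $O(\theta\ell^2K)$, gives
\begin{equation}\label{eq:cost}
\tau(B)\le|B\cap(F\cup F_0)|+O(\theta n\ell^5kK^{-1/4}).
\end{equation}

\medskip\noindent\emph{Iteration.}
Starting from $R\cup L$, remove such batches until fewer than $n/\ell$ edges avoid $U$. By \eqref{eq:batch}, this takes at most $5\log(k\ell)/\theta+1$ steps. During these steps, all degrees stay above $K(k\ell)^{-6}\ge K^{0.9}$, as required.

Summing \eqref{eq:batch} shows that the sets $B\cap F$ have total size at most $|E(L)|/(k\ell)\le n/\ell$. So by \eqref{eq:cost}, the batches need $O(n/\ell)$ cycles in total. Finally, apply Lemma~\ref{lem:terminal} to what is left, taking as exceptional the set $F_0$ and the edges that avoid $U$. This uses at most $2n/\ell+O(\ell^2K\cdot pn\cdot k\ell)=O(n/\ell)$ further cycles.
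\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have found the asymptotically best upper bound on $\tau$ for nearly regular digraphs and oriented graphs of at least polylogarithmic degree. The natural statement that we fall short of is the following.

\begin{question}
Does every Eulerian digraph with minimum degree $\delta$ decompose into $(1+o(1))n$ cycles, where $o(1)\to0$ as $\delta\to\infty$? Do $(1/2+o(1))n$ cycles suffice for oriented graphs?
\end{question}

Some degree condition is needed in the first part, since Dean~\cite{D86} gave examples that require $4(n-1)/3$ cycles.

Our proof loses in two separate places. The condition $\delta\ge(\log n)^C$ comes from the expander decompositions and from the union bounds over cuts. The factor $\Delta/\delta$ arises in Section~\ref{sec:fractional}, where each cell may be charged about $\Delta$ cycles even if it has only about $\delta$ vertices on each side. To remove this factor, one would have to coordinate cells of different degrees that share a few vertices of large degree. A first step would be to find the sharp constant in Theorem~\ref{thm:bw} for unit flows.

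\begin{question}
Does every Eulerian digraph on $n$ vertices have a fractional cycle decomposition of total weight at most $n-1$?
\end{question}

\end{document}
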